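\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{When Is Gradual Good News Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duraj and He show that an agent with diminishing sensitivity over news and little loss aversion prefers gradual good news, one-shot bad news to one-shot resolution. We ask when this pattern is the best of all information structures. For each horizon, we give a necessary and sufficient condition for it to be optimal at all priors and stakes. It is always optimal with two periods, and it is optimal at every horizon under quadratic news utility. Under power utility with exponent $\alpha$ and loss aversion $\lambda$, it is optimal at all priors if and only if the horizon satisfies $(T-1)^{1-\alpha}\le\lambda$. For long horizons it then earns a vanishing share of the optimal payoff, whose exact asymptotics we find. In cheap talk with a benevolent sender, we give a necessary and sufficient condition for every equilibrium to yield the babbling payoff.
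\end{abstract}

\section{Introduction}

People who care about how news feels have many ways to arrange its arrival. Consider an example.

Ben's novel is under review at a publisher, and the decision is due in ten weeks. He can instruct his literary agent on what to report each week. One instruction is to mention every hurdle that the book clears, and never to pass on a worry unless the book has been rejected. Another is to pass on worries as well. A worry hurts when Ben hears it, but it leaves room for several weeks of reassurance afterwards. Should he ask to hear it?

\citet{DH}, henceforth DH, study an agent like Ben, who has gain-loss utility over changes in his belief and diminishing sensitivity to the size of these changes. Their first main result ranks three kinds of information. If loss aversion is weak enough, then gradual good news, one-shot bad news (GGN) beats one-shot resolution, which beats gradual bad news, one-shot good news. This ranking leaves out most information structures, including those in which beliefs fall and recover repeatedly. DH compare GGN with all alternatives only for two periods, under a condition that they verify for quadratic utility.

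In this paper, we make the comparison for every horizon and every news-utility function in their model. One might expect GGN to be optimal in general, since diminishing sensitivity favors splitting gains and pooling losses. This is false, already with three periods. Our first main result identifies the only obstacle. GGN is optimal at all priors and stakes if and only if the agent never gains from a single setback followed by a gradual recovery. When he never does, every optimal information structure is GGN.

The condition can be solved for the standard specifications. Quadratic utility satisfies it at every horizon. Power utility satisfies it exactly when $(T-1)^{1-\alpha}\le\lambda$. We also characterize the news-utility functions for which GGN is optimal at all horizons, by an inequality that involves the utility of gains only through its slope at zero. For power utility and long horizons, we show that a random walk with frequent small good news and rarer, larger setbacks is asymptotically optimal. It earns a payoff of order $T^{1-\alpha/2}$, while GGN earns at most $T^{1-\alpha}$.

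Our second main result concerns communication without commitment. DH prove that a benevolent sender cannot improve on babbling when the receiver has no loss aversion. We show that, for any degree of loss aversion and any horizon, this happens if and only if one equation in one unknown has no root.

Section \ref{sec:model} sets out the model. Section \ref{sec:opt} studies optimal information, and Section \ref{sec:talk} studies cheap talk. Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Timing of Events}

We use DH's model. The periods are $0,1,\dots,T$, with $T\ge2$, and the state is $A$ or $B$. In period $T$ the agent gets consumption utility $s\in(0,1]$ in state $A$ and $0$ in state $B$. We call $s$ the \emph{stake}. DH set $s=1$, and so do we unless stakes are mentioned. Varying $s$ lets the same agent face prizes of different sizes.

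Let $\pi_t$ be the agent's belief in state $A$ at the end of period $t$, with $\pi_0\in(0,1)$, and let $\rho_t=s\pi_t$ be his expected consumption utility. An \emph{information structure} sends a message from a finite set in each of the periods $1,\dots,T-1$, with probabilities that depend on the state and on past messages. The state is revealed in period $T$. Thus $(\rho_t)$ is a martingale in $[0,s]$ that ends in $\{0,s\}$. Conversely, in each period $t<T$, any finitely supported distribution on $[0,s]$ with mean $\rho_{t-1}$ can be induced as the conditional distribution of $\rho_t$ \citep{KG}.

\subsection{News Utility}

The agent's \emph{payoff} is $\E\sum_{t=1}^T\mu(\rho_t-\rho_{t-1})$. The function $\mu:[-1,1]\to\mathbb R$ is continuous, strictly increasing, and twice differentiable away from $0$, with $\mu(0)=0$. For $x\in[0,1]$, write
\[
g(x)=\mu(x),\qquad \ell(x)=-\mu(-x),\qquad\text{and let } a=g'(0^+)\in(0,\infty].
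\]
We always assume \emph{diminishing sensitivity}, $g''<0$ and $\ell''<0$, and \emph{weak loss aversion}, $\ell\ge g$.

\emph{Quadratic} utility has $g(x)=ax-bx^2$ and $\ell(x)=\tilde ax-\tilde bx^2$. \emph{Power} utility has $g(x)=x^\alpha$ and $\ell(x)=\lambda x^\alpha$, with $0<\alpha<1\le\lambda$. Some conclusions are stronger when $\ell'$ is convex. This holds for both of these families, and for exponential and logarithmic utility.

\section{Diminishing Sensitivity and Optimal News Skewness}\label{sec:opt}

\begin{defn}
A \emph{setback} occurs in period $t$ if $0<\rho_t<\rho_{t-1}$. An information structure is \emph{GGN} if setbacks have probability zero. It has \emph{one-shot resolution} if the belief almost surely moves only once. We say GGN is \emph{optimal} if some GGN structure maximizes the payoff among all information structures. It is \emph{uniquely optimal} if, in addition, every maximizer is GGN.
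\end{defn}

GGN structures are exactly DH's structures with gradual good news, one-shot bad news, because state $A$ remains possible after any setback.

\subsection{A Given Horizon}

Two quantities govern the problem. For $x\le y$ and $q\le p$, let
\[
N(x,y)=g(y-x)+\ell(x)-\ell(y),\qquad D(q,p)=\ell(p-q)+\ell(q)-\ell(p).
\]
The first is the value of false hope: the gain from the path $x\to y\to0$ over the path $x\to0$. The second is the cost of splitting bad news: the loss from the path $p\to q\to0$ relative to $p\to0$.

An $n$-step \emph{ladder} from $q>0$ to $p$ is a sequence of \emph{rungs} $q=x_0\le x_1\le\dots\le x_n=p$. The agent \emph{climbs} it if his expectation moves from $x_{t-1}$ to $x_t$ with probability $x_{t-1}/x_t$, and to $0$ otherwise. He then reaches $x_t$ with probability $q/x_t$. Define
\[
F_n(q,p)=\max_{q=x_0\le\dots\le x_n=p}\ \sum_{t=1}^n\frac{N(x_{t-1},x_t)}{x_t},
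\]
and consider the condition
\begin{equation}
qF_n(q,p)\le D(q,p)\quad\text{for all }0<q<p\le1.\tag{C$_n$}
\end{equation}
To interpret it, suppose the agent falls from $p$ to $q$ and then climbs the best $n$-step ladder back to $p$. He ends at $p$ or at $0$. Compared with learning this outcome at once, he gains $qF_n(q,p)-D(q,p)$. The condition says that no such detour pays. It turns out that no other alternative to GGN needs to be checked.

\begin{prop}\label{p:main}
For each $T\ge2$, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition $(\mathrm C_{T-1})$ holds.
\item[(b)] GGN is uniquely optimal at every prior and every stake.
\item[(c)] GGN is optimal at every prior and every stake.
\end{enumerate}
If $\ell'$ is convex, they are also equivalent to:
\begin{enumerate}
\item[(d)] GGN is optimal at every prior when $s=1$.
\end{enumerate}
\end{prop}

The condition holds whenever $T-1$ equal gains cannot make up for one loss of the same total size. For power utility this test is exact.

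\begin{cor}\label{c:power}
\begin{enumerate}
\item[(i)] If $\ell(x)\ge(T-1)\,g\big(x/(T-1)\big)$ for all $x\in[0,1]$, then GGN is uniquely optimal at every prior. This applies whenever $T=2$, and more generally whenever $\ell\ge(T-1)g$.
\item[(ii)] Under power utility, GGN is uniquely optimal at every prior if $\lambda\ge(T-1)^{1-\alpha}$. If $\lambda<(T-1)^{1-\alpha}$, it fails to be optimal at all priors close enough to $1$.
\end{enumerate}
\end{cor}

Letting $\alpha\to0$ shows that the constant in $\ell\ge(T-1)g$ cannot be lowered for any $T\ge3$. At the estimates $\alpha=0.88$ and $\lambda=2.25$ of \citet{TK}, GGN is optimal at all priors exactly when $T\le861$. With $\alpha=1/2$ and the same $\lambda$, the range is $T\le6$. With $\lambda=1$, it fails at $T=3$.

Although setbacks can raise the payoff, the agent never needs them in order to beat one-shot resolution.

\begin{cor}\label{c:oneshot}
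For every $\mu$, $T$ and $\pi_0$, if some information structure is strictly better than one-shot resolution, then so is some GGN structure.
\end{cor}

\subsection{All Horizons}

As the horizon grows, the maximization over ladders drops out of the condition. What remains is
\begin{equation}
q\int_q^p\frac{a-\ell'(x)}{x}\,dx\le D(q,p)\quad\text{for all }0<q<p\le1,\tag{C$_\infty$}
\end{equation}
which fails if $a=\infty$.

\begin{prop}\label{p:all}
GGN is optimal at every horizon and every prior if and only if $(\mathrm C_\infty)$ holds. More precisely:
\begin{enumerate}
\item[(i)] If $(\mathrm C_\infty)$ holds, GGN is uniquely optimal at every horizon and every prior.
\item[(ii)] If it fails, there is $\bar p\in(0,1]$ such that, for each prior $\pi_0<\bar p$, GGN fails to be optimal for all sufficiently large $T$. If $\ell'$ is convex or $a=\infty$, one can take $\bar p=1$.
\end{enumerate}
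\end{prop}

So when $\ell'$ is convex, the prior plays no role in whether GGN survives long horizons. For DH's $\lambda$-scaled utilities, $\ell=\lambda g$, condition $(\mathrm C_\infty)$ rearranges to an explicit threshold:
\[
\lambda\ \ge\ \sup_{0<q<p\le1}\ \frac{a\,q\log(p/q)}{g(p-q)+g(q)-g(p)+q\int_q^pg'(x)\,dx/x}.
\]
Quadratic utility turns out to be a boundary case.

\begin{cor}\label{c:quad}
\begin{enumerate}
\item[(i)] Under quadratic utility, GGN is uniquely optimal at every horizon and every prior.
\item[(ii)] Suppose $\ell=g$, $g'$ is convex, and $g$ is not quadratic. Then at every prior, GGN fails to be optimal for all sufficiently large $T$.
\end{enumerate}
\end{cor}

\subsection{Power Utility over Long Horizons}

We now describe what replaces GGN under power utility. Let
\[
c=\max_{r>0}\frac{r^\alpha-\lambda r^{2-\alpha}}{1+r^2}>0,
\]
and let $r$ denote a maximizer. Let $Z$ equal $r$ with probability $1/(1+r^2)$ and $-1/r$ otherwise. Then $\E Z=0$, $\E Z^2=1$ and $\E\mu(Z)=c$. Next, let $\sigma:[0,1]\to[0,\bar\sigma]$ be symmetric about $1/2$ and given on $[0,1/2]$ by
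\begin{equation}\label{e:sigma}
x=\sqrt{1-\alpha}\int_0^{\sigma(x)}\frac{dz}{\sqrt{1-(z/\bar\sigma)^{2-2\alpha}}},
\end{equation}
where $\bar\sigma>0$ is chosen so that $\sigma(1/2)=\bar\sigma$. For $\alpha=1/2$, this gives $\sigma(x)=\sqrt2\,x(1-x)$.

\begin{prop}\label{p:asym}
Under power utility, every GGN structure yields at most $T^{1-\alpha}$. The supremum $V_T(\pi_0)$ of the payoff over all information structures satisfies
\[
\lim_{T\to\infty}\frac{V_T(\pi_0)}{T^{1-\alpha/2}}=c\,\sigma(\pi_0)^\alpha .
\]
Fix an integer $n_1>1/((1-\alpha)r^2)$, and let $Z_t$ be independent copies of $Z$. The same limit is achieved by the structure that sets
\[
\pi_t=\pi_{t-1}+\frac{\sigma(\pi_{t-1})}{\sqrt{T-t}}\,Z_t\qquad\text{for }t\le T-n_1
\]
and then gives no information until period $T$.
\end{prop}

The direction of skewness that DH identify persists in this structure. In each period of the walk, good news is $r^{-2}$ times as likely as bad news, and bad news is $r^{-2}$ times as large. Since $c>0$, we have $r^{-2}>\lambda^{1/(1-\alpha)}\ge1$. But bad news is never conclusive before the last period.

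\section{The Exact Scope of the Credibility Problem}\label{sec:talk}

We turn to DH's cheap-talk game. A sender knows the state and shares the agent's payoff. In each period $1,\dots,T-1$ she sends a message from a finite set $M$ with $|M|\ge2$. In an \emph{equilibrium}, her strategy is optimal in each state after each history, and beliefs follow Bayes' rule where possible. As in DH, a belief of $0$ or $1$ stays fixed through period $T-1$, and the agent learns the true state in period $T$. The \emph{babbling payoff} is the payoff of one-shot resolution, $\pi_0g(1-\pi_0)-(1-\pi_0)\ell(\pi_0)$.

\begin{prop}\label{p:talk}
For any $T$, $M$ and $\pi_0$, every equilibrium yields the babbling payoff if and only if
\[
N(\pi_0,x)\ne0\quad\text{for all }x\in(\pi_0,1).
\]
In that case every equilibrium has one-shot resolution.
\end{prop}

DH show that a root supports a GGN equilibrium that beats babbling. The new direction is the converse, which covers all equilibria, including those with setbacks. Without a root, false hope is either always tempting in state $B$ or never worthwhile, and both cases rule out partial news.

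\begin{cor}\label{c:talk}
Under power utility and for any $T$, every equilibrium yields the babbling payoff if and only if $\lambda\le(1-\pi_0)^\alpha/(1-\pi_0^\alpha)$.
\end{cor}

For $\alpha=\pi_0=1/2$ the threshold is $1+\sqrt2$. DH report this value for $T=2$, and the corollary shows that additional periods do not lower it.

\section{Related Literature}\label{sec:lit}

\subsection{News Utility}

News utility is due to \citet{KR}, who show that one-shot resolution is optimal for a loss-averse agent without diminishing sensitivity. The closest work is DH, whose results we cite by their numbers in the arXiv version of January 2023. Their Propositions 1 and 2 and Corollary 1 give the three-way ranking. Their Proposition A.2 gives a chord condition under which setbacks are suboptimal when $T=2$, and their Corollary A.2 checks it for quadratic utility. Our Corollary \ref{c:power}(i) shows that the conclusion needs no condition when $T=2$, and Corollary \ref{c:quad}(i) extends the quadratic case to every horizon.

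In the cheap-talk game, DH's Proposition 4 treats $\ell=g$, where $N(\pi_0,x)>0$ for all $x>\pi_0$. They also note that its conclusion survives a small amount of loss aversion. The equation $N=0$ is the indifference condition in their Proposition 5, which characterizes the deterministic GGN equilibria.

\subsection{Information Design and the Variation of Martingales}

DH's Proposition A.4 expresses the optimal payoff through repeated concavification, in the manner of \citet{KG}. Our Lemma \ref{l:verify} identifies the supporting lines in that recursion when GGN is optimal. \citet{EFK} also design belief martingales for their own sake, with objectives that treat good and bad news alike.

Proposition \ref{p:asym} is in the tradition of \citet{MZ} and \citet{DM} on the maximal variation of martingales. De Meyer treats objectives that are homogeneous of degree one, and his limit also factors into a one-step constant and a continuous-time value. \citet{BZ} maximize the expected integral of a power of volatility over continuous martingales that end in $\{0,1\}$. That is the continuous-time counterpart of our problem, and the profile $\sigma$ should be credited to their solution. We add the discrete-time limit for a gain-loss objective, with its skewed steps.

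\section{Conclusion}\label{sec:concl}

Whether bad news should arrive all at once depends on how much time there is to recover from it. We have found exactly when GGN is optimal across priors and stakes, both for a given horizon and for all horizons, and exactly when a benevolent sender can do better than babbling. Two questions remain open. When $(\mathrm C_{T-1})$ fails, we have not determined the full set of priors at which GGN is still optimal for that particular $T$. We have also treated only two states.

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs of the Main Results}

The functions $g$ and $\ell$ are strictly concave and vanish at $0$, so they are strictly subadditive. This and the definitions give the following properties, which we use freely.

\begin{fact}
\begin{itemize}
\item $N(x,y)<N(x,z)+N(z,y)$ for $x<z<y$. Also, $N(\cdot,y)$ is concave, $N(y,y)=0$, and $|N(x,y)|\le\ell(y-x)$.
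\item For $q>0$, $D(q,p)$ is strictly increasing in $p$, with $D(q,q)=0$. The ratio $D(q,p)/q$ is nonincreasing in $q$, because $D(\cdot,p)$ is concave and $D(0,p)=0$.
\item $F_n$ is continuous on $\{0<q\le p\le1\}$ and nondecreasing in $n$. Also, $F_n(p,p)=0$, and $F_{m+n}(q,y)\ge F_m(q,p)+F_n(p,y)$ for $q\le p\le y$.
\end{itemize}
\end{fact}

\subsection{Proof of Proposition \ref{p:main}}

We begin with three lemmas. Fix a stake $s$. For $n\ge1$, put $G_n(0)=0$ and
\begin{align*}
G_n(x)&=-\ell(x)+x\big[\ell(s)/s+F_n(x,s)\big],&&0<x\le s,\\
R_n(q,p)&=q\big[F_n(q,s)-F_{n+1}(p,s)\big]-D(q,p),&&0<q<p<s.
\end{align*}

\begin{lem}\label{l:verify}
\begin{enumerate}
\item[(i)] The highest GGN payoff is $G_T(\rho_0)$. It is attained by climbing any ladder that attains $F_T(\rho_0,s)$.
\item[(ii)] If $R_n(q,p)<0$ for all $1\le n\le T-1$ and $0<q<p<s$, then GGN is uniquely optimal at every prior.
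\item[(iii)] If $R_n(q,p)>0$, then with $n+1$ periods and initial expectation $p$, some structure yields more than $G_{n+1}(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<p<s$, let $L(y)=-\ell(p)+y[\ell(s)/s+F_{n+1}(p,s)]$. This function is affine, and $L(p)=G_{n+1}(p)$. Substitution gives
\begin{equation}\label{e:gap}
\mu(y-p)+G_n(y)-L(y)=
\begin{cases}
0,&y=0,\\
R_n(y,p),&0<y<p,\\
y\big[N(p,y)/y+F_n(y,s)-F_{n+1}(p,s)\big],&p\le y\le s.
\end{cases}
\end{equation}
The third line is nonpositive. It is zero if $y$ is the rung $x_1$ of a ladder attaining $F_{n+1}(p,s)$.

If $Y$ has mean $p$, then $\E[\mu(Y-p)+G_n(Y)]-G_{n+1}(p)$ is the expectation of \eqref{e:gap} at $y=Y$. Moreover, $G_n(0)=G_n(s)=0$, and
\[
G_1(x)=(x/s)\,g(s-x)-(1-x/s)\,\ell(x)
\]
is the expected news utility of the last period. By telescoping, the payoff of any structure equals $G_T(\rho_0)$ plus the expected sum, over $t=1,\dots,T-1$, of \eqref{e:gap} at $(n,p,y)=(T-t,\rho_{t-1},\rho_t)$. Terms with $\rho_{t-1}\in\{0,s\}$ count as zero. The second line arises exactly at setbacks, and all terms vanish when the agent climbs an optimal ladder. This proves (i) and (ii).

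For (iii), take a ladder attaining $F_{n+1}(p,s)$. Steps of length zero contribute nothing and can be moved to the end, so we may assume $x_1>p$. Split $p$ into $q$ and $x_1$, and continue with a best GGN structure from each. By \eqref{e:gap}, the payoff exceeds $G_{n+1}(p)$ by $R_n(q,p)(x_1-p)/(x_1-q)>0$.
\end{proof}

\begin{lem}\label{l:rung}
Let $0<x<y\le1$. If $N(x,y)>0$ or $ay\ge\ell(y)$, then $F_2(x,y)>F_1(x,y)$.
\end{lem}

\begin{proof}
Let $f(z)=N(x,z)/z+N(z,y)/y$, so that $f(y)=F_1(x,y)$. If $N(x,y)>0$, choose $z\in(x,y)$ with $N(x,z)>0$. Then $f(z)>[N(x,z)+N(z,y)]/y>f(y)$.

Suppose instead that $ay\ge\ell(y)$, and put $\delta=y-x$. We have
\[
\lim_{\epsilon\downarrow0}\frac{f(y-\epsilon)-f(y)}{\epsilon}=\frac{y\,(a-g'(\delta))+N(x,y)}{y^2},
\]
which is $+\infty$ if $a=\infty$. If $a<\infty$, concavity gives $g(\delta)\ge\delta g'(\delta)$ and $\ell(y)-\ell(x)\le\delta\ell(y)/y\le\delta a$. The numerator is then at least $x(a-g'(\delta))>0$.
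\end{proof}

\begin{lem}\label{l:shift}
If $\ell'$ is convex and $(\mathrm C_n)$ fails, then $zF_n(z,1)>D(z,1)$ for some $z\in(0,1)$.
\end{lem}

\begin{proof}
Take a ladder $q=x_0\le\dots\le x_n$ that violates $(\mathrm C_n)$, and put $u_t=x_t-q$. We will shorten this ladder and translate it upward. For $0<z\le1-u_k$, define
\[
S_k(z)=\sum_{t=1}^k\frac{N(z+u_{t-1},z+u_t)}{z+u_t}-\frac{D(z,z+u_k)}{z}.
\]
Let $b_t(z)=\ell(z+u_t)-\ell(z+u_{t-1})$. Since $D(z,z+u_k)=\sum_{t\le k}[b_t(0)-b_t(z)]$, we obtain
\[
S_k(z)=\sum_{t=1}^k\frac{H_t(z)}{z+u_t},\qquad
H_t(z)=g(u_t-u_{t-1})-b_t(0)+u_t\,\frac{b_t(z)-b_t(0)}{z}.
\]
Because $\ell'$ is convex, each $b_t$ is convex. So each $H_t$ is nondecreasing.

We have $S_0=0$ and $S_n(q)>0$. Let $k$ be the least index with $S_k(q)>0$, and set $z=1-u_k\in[q,1)$. The weights $w_t=(q+u_t)/(z+u_t)$, $1\le t\le k$, are positive and nondecreasing. With $w_0=0$, summation by parts gives
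\[
S_k(z)\ge\sum_{t=1}^kw_t\frac{H_t(q)}{q+u_t}=\sum_{t=1}^k(w_t-w_{t-1})\big[S_k(q)-S_{t-1}(q)\big]>0.
\]
Hence $zF_n(z,1)\ge zF_k(z,1)>D(z,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
\emph{(a) implies (b).} Fix $s$, $1\le n\le T-1$ and $0<q<p<s$. Condition $(\mathrm C_n)$ holds because $F_n\le F_{T-1}$. Since $F_{n+1}\ge F_n$, Lemma \ref{l:verify}(ii) shows that it suffices to prove
\begin{equation}\label{e:key}
F_n(q,s)-F_n(p,s)<D(q,p)/q.
\end{equation}
Let $(x_t)$ attain $F_n(q,s)$, and let $k$ be the first index with $x_k\ge p$. Put
\[
S=\sum_{t=1}^{k-1}\frac{N(x_{t-1},x_t)}{x_t},\qquad S'=S+\frac{N(x_{k-1},p)}{p}.
\]
By $(\mathrm C_n)$, we have $qS\le D(q,x_{k-1})<D(q,p)$ and $qS'\le D(q,p)$. The sequence $\max\{x_t,p\}$ is an $n$-step ladder from $p$ to $s$. Therefore
\begin{align*}
F_n(q,s)-F_n(p,s)&\le S+\frac{N(x_{k-1},x_k)-N(p,x_k)}{x_k}\\
&\le S+\frac{N(x_{k-1},p)}{x_k}=\Big(1-\frac p{x_k}\Big)S+\frac p{x_k}S'.
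\end{align*}
This proves \eqref{e:key} unless $x_k=p$ and $qS'=D(q,p)$. In that case $k<n$, because $p<s$. Also $S'>0$, so some step of the ladder $x_0,\dots,x_k$ has $N>0$. By Lemma \ref{l:rung}, inserting a rung into this step gives $qF_{k+1}(q,p)>D(q,p)$, contrary to $(\mathrm C_n)$.

Clearly (b) implies (c), and (c) implies (d).

\emph{(c) implies (a).} Suppose $qF_{T-1}(q,s)>D(q,s)$ for some $0<q<s\le1$, and take $s$ as the stake. As $p\uparrow s$,
\begin{equation}\label{e:top}
R_{T-1}(q,p)\to qF_{T-1}(q,s)-D(q,s)>0.
\end{equation}
By Lemma \ref{l:verify}(i) and (iii), GGN fails to be optimal at all priors close enough to $1$.

If $\ell'$ is convex, Lemma \ref{l:shift} lets us take $s=1$ in this argument. So (d) implies (a).
\end{proof}

\subsection{Proof of Corollary \ref{c:power}}

\begin{lem}\label{l:suff}
Let $0<q<p\le1$. If $ng(x/n)\le\ell(x)$ for all $x\in[0,p-q]$, then $qF_n(q,p)\le D(q,p)$.
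\end{lem}

\begin{proof}
Take an $n$-step ladder from $q$ to $p$. By concavity of $g$, for each $k\le n$,
\[
P_k:=\sum_{t=1}^kN(x_{t-1},x_t)\le ng\Big(\frac{x_k-q}{n}\Big)+\ell(q)-\ell(x_k)\le D(q,x_k)\le D(q,p).
\]
The weights $w_t=q/x_t$ are nonincreasing and lie in $(0,1]$. With $w_{n+1}=0$,
\[
\sum_{t=1}^nw_tN(x_{t-1},x_t)=\sum_{k=1}^n(w_k-w_{k+1})P_k\le w_1D(q,p)\le D(q,p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:power}]
Let $n=T-1$. Part (i) follows from Lemma \ref{l:suff} and Proposition \ref{p:main}. Under power utility $ng(x/n)=n^{1-\alpha}x^\alpha$, which gives the first claim of (ii).

For the second claim, use the ladder from $q$ to $1$ with $n$ equal steps. Since $q\le q/x_t\le1$,
\[
qF_n(q,1)-D(q,1)\ge qn\,g\Big(\frac{1-q}n\Big)-[\ell(1)-\ell(q)]-D(q,1)=(1-q)^\alpha\big(qn^{1-\alpha}-\lambda\big).
\]
If $\lambda<n^{1-\alpha}$, this is positive for some $q<1$. Now apply \eqref{e:top} with $s=1$.
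\end{proof}

\subsection{Proof of Corollary \ref{c:oneshot}}

\begin{proof}
If $a\ge\ell(1)$, Lemma \ref{l:rung} gives $F_T(\pi_0,1)>F_1(\pi_0,1)$. So the best GGN payoff $G_T(\pi_0)$ exceeds the one-shot payoff $G_1(\pi_0)$. If $a<\ell(1)$, then $ng(x/n)\le ax\le x\ell(1)\le\ell(x)$ for all $n$ and $x$. So GGN is optimal by Corollary \ref{c:power}(i), and the claim again follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:all}}

\begin{proof}
(i) Here $a<\infty$. For $0<x<y$ we have $N(x,y)\le\int_x^y(a-\ell'(z))\,dz$, and hence $N(x,y)/y\le\int_x^y(a-\ell'(z))^+\,dz/z$. Because $\ell'$ is decreasing, there is $q'\in[q,p]$ such that
\[
F_n(q,p)\le\int_q^p\frac{(a-\ell'(z))^+}{z}\,dz=\int_{q'}^p\frac{a-\ell'(z)}{z}\,dz\le\frac{D(q',p)}{q'}\le\frac{D(q,p)}q.
\]
So $(\mathrm C_n)$ holds for every $n$, and Proposition \ref{p:main} applies.

(ii) Suppose $(\mathrm C_\infty)$ fails at $(q,\bar p)$. The ladder from $q$ to $\bar p$ with $m$ equal steps of length $\delta$ has the sum
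\[
\frac{g(\delta)}\delta\sum_{t=1}^m\frac{\delta}{x_t}-\sum_{t=1}^m\frac{\ell(x_t)-\ell(x_{t-1})}{x_t}\ \longrightarrow\ \int_q^{\bar p}\frac{a-\ell'(x)}x\,dx\qquad(m\to\infty).
\]
So $qF_m(q,\bar p)>D(q,\bar p)$ for some $m$, which we now fix. If $a=\infty$, we can choose $\bar p=1$ from the start. If $\ell'$ is convex, Lemma \ref{l:shift} lets us replace $(q,\bar p)$ by a pair with $\bar p=1$ that satisfies the same inequality.

By Lemma \ref{l:suff}, some $x\in(0,\bar p-q]$ has $\ell(x)<mg(x/m)\le ax$. By concavity, $ay\ge\ell(y)$ for all $y\ge\bar p-q$. Fix $\pi_0<\bar p$. By continuity, there are $\eta>0$ and $\max\{\pi_0,q,\bar p-q\}<p_1<p_2<\bar p$ such that
\[
qF_m(q,p)-D(q,p)\ge\eta\qquad\text{for all }p\in[p_1,p_2].
\]

\emph{Step 1: an extra period is eventually worth little.} Let $n\ge2$. An $(n+1)$-step ladder has $\sum_{t=1}^n(x_{t+1}-x_{t-1})\le2$, so $x_{t+1}-x_{t-1}\le2/n$ for some $t$. Deleting $x_t$ removes two terms from the sum and adds one. Each has absolute value at most $\ell(2/n)/x_0$. Thus
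\[
F_{n+1}(x,1)-F_n(x,1)\le\epsilon_n:=3\ell(2/n)/\pi_0\qquad\text{for all }x\in[\pi_0,1],
\]
and $\epsilon_n\downarrow0$.

\emph{Step 2: optimal ladders become dense above $p_1$.} Let $p_1\le y_1<y_2\le1$. By Lemma \ref{l:rung} and compactness, $F_2-F_1$ has a positive minimum on $[\pi_0,y_1]\times[y_2,1]$. If a ladder attaining $F_T(\pi_0,1)$ has no rung in $(y_1,y_2)$, then one of its steps lies in this rectangle. Inserting a rung shows that $F_{T+1}(\pi_0,1)-F_T(\pi_0,1)$ is at least that minimum. By Step 1, this is impossible for large $T$.

\emph{Step 3: a profitable setback.} For each $T$, choose a ladder attaining $F_T(\pi_0,1)$. By Step 2, for large $T$ it has a rung $x_t=p\in(p_1,p_2)$. Put $n=T-t-1$. Applying Step 2 to arbitrarily many disjoint subintervals of $(p_2,1)$ shows that $n\to\infty$ as $T\to\infty$. Since $F_n(q,1)\ge F_m(q,p)+F_{n-m}(p,1)$, for large $T$ we get
\[
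R_n(q,p)\ge\eta-q\big[F_{n+1}(p,1)-F_{n-m}(p,1)\big]\ge\eta-(m+1)\epsilon_{n-m}>0.
\]
Climbing this ladder is a best GGN structure. It reaches $p$ in period $t$ with positive probability, and its continuation payoff there is $G_{n+1}(p)$. Replacing that continuation by the one in Lemma \ref{l:verify}(iii) strictly raises the payoff.
\end{proof}

\subsection{Proof of Corollary \ref{c:quad}}

\begin{proof}
If $a<\infty$, let $\kappa(x)=(a-\ell'(x))/x$. Since $D(q,p)=\int_0^{p-q}[\ell'(u)-\ell'(q+u)]\,du$,
\begin{equation}\label{e:kappa}
D(q,p)-q\int_q^p\kappa(x)\,dx=\int_0^{p-q}u\,\big[\kappa(q+u)-\kappa(u)\big]\,du.
\end{equation}

(i) Here $\kappa(x)=(a-\tilde a)/x+2\tilde b$, and weak loss aversion gives $a\le\tilde a$. So $\kappa$ is nondecreasing, $(\mathrm C_\infty)$ holds, and Proposition \ref{p:all}(i) applies.

(ii) Suppose $(\mathrm C_\infty)$ holds. Then $a<\infty$, and $\kappa(x)=(g'(0^+)-g'(x))/x$ is continuous and nonincreasing, because $g'$ is convex. By \eqref{e:kappa} with $p=1$, we get $\kappa(q+u)=\kappa(u)$ whenever $q,u>0$ and $q+u\le1$. So $\kappa$ is constant and $g$ is quadratic, a contradiction. Hence Proposition \ref{p:all}(ii) applies with $\bar p=1$.
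\end{proof}

\subsection{Proof of Proposition \ref{p:asym}}

\begin{proof}
Along any GGN path the upward moves sum to at most $1$. By concavity, their total utility is at most $Tg(1/T)=T^{1-\alpha}$.

Put $\gamma=1-\alpha/2$ and $\psi=\sigma^\alpha$. By \eqref{e:sigma}, $(1-\alpha)(\sigma')^2=1-(\sigma/\bar\sigma)^{2-2\alpha}$. So $\sigma$ is Lipschitz with constant $(1-\alpha)^{-1/2}$, and it vanishes only at $0$ and $1$. It is $C^2$ on $(0,1)$, with $\sigma\sigma''=(1-\alpha)(\sigma')^2-1$. Therefore
\[
\psi''=-\alpha\sigma^{\alpha-2}=-\alpha\psi^{1-2/\alpha}\quad\text{on }(0,1).
\]

\emph{Lower bound.} For $x\in(0,1)$ and $n\ge n_1$, let $X=n^{-1/2}\sigma(x)Z$. Since $|Z|\le1/r$, we have $|X|<\min\{x,1-x\}$, so the proposed structure is well defined. Let $W_n(x)$ be its payoff from belief $x$ with $n$ periods left. Then $W_{n+1}(x)=\E[\mu(X)+W_n(x+X)]$.

We have $\E\mu(X)=cn^{\gamma-1}\psi(x)$. For $\xi$ between $x$ and $x+X$, the Lipschitz bound gives $\sigma(\xi)=\sigma(x)(1+O(n^{-1/2}))$, uniformly in $x$. By Taylor's theorem,
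\[
\E\psi(x+X)=\psi(x)\big[1-\alpha/(2n)+O(n^{-3/2})\big].
\]
Fix $K\in(0,1)$. Since $1-K\alpha/2>K\gamma$, there is $n_0\ge n_1$ such that, for all $n\ge n_0$ and all $x$,
\begin{align*}
\E\big[\mu(X)+Kcn^\gamma\psi(x+X)\big]&=c\psi(x)\Big[Kn^\gamma+n^{\gamma-1}\big(1-K\alpha/2+O(n^{-1/2})\big)\Big]\\
&\ge Kc(n+1)^\gamma\psi(x).
\end{align*}
So the finite number $\inf_x[W_n(x)-Kcn^\gamma\psi(x)]$ is nondecreasing in $n\ge n_0$. Letting $K\uparrow1$ gives $\liminf_TW_T(\pi_0)/T^\gamma\ge c\psi(\pi_0)$.

\emph{Upper bound.} Fix $\epsilon>0$ and $K>1$, and let $\phi(x)=(1+2\epsilon)^\alpha\psi\big((x+\epsilon)/(1+2\epsilon)\big)$. On $[0,1]$ this function is positive and $C^2$, with $\phi''=-\alpha\phi^{1-2/\alpha}\le-2\beta$ for some $\beta>0$. We claim that for all large $n$, all $x\in[0,1]$, and all finitely supported mean-zero $X$ with $x+X\in[0,1]$,
\begin{equation}\label{e:super}
\E\mu(X)+Kcn^\gamma\big[\E\phi(x+X)-\phi(x)\big]\le c\gamma n^{\gamma-1}\phi(x).
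\end{equation}
The law of $X$ is a mixture of the point mass at $0$ and mean-zero laws on two points of its support. So it suffices to treat $X\in\{u,-d\}$ with $u,d>0$. Put $v=\E X^2=ud$. Choose $\eta>0$ such that $K\phi''(\xi)\le\phi''(x)$ whenever $\xi,x\in[0,1]$ and $|\xi-x|\le\eta$.

Suppose $u+d\le\eta$. By homogeneity and the definition of $c$, we have $\E\mu(X)\le cv^{\alpha/2}$. Taylor's theorem gives $K[\E\phi(x+X)-\phi(x)]\le-\frac\alpha2\phi(x)^{1-2/\alpha}v$. The weighted inequality of arithmetic and geometric means gives
\[
v^{\alpha/2}\le\tfrac\alpha2\,n^\gamma\phi(x)^{1-2/\alpha}v+\gamma n^{\gamma-1}\phi(x).
\]
These three inequalities yield \eqref{e:super}.

Suppose $u+d>\eta$. Then $\E\mu(X)\le(\E X^+)^\alpha\le(v/\eta)^\alpha$. So the left side of \eqref{e:super} is at most
\[
\sup_{v\ge0}\big[(v/\eta)^\alpha-Kc\beta n^\gamma v\big]=O\big(n^{-\alpha\gamma/(1-\alpha)}\big)=o(n^{\gamma-1}).
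\]
As $\min_{[0,1]}\phi>0$, the claim follows.

For large $n$ we also have $\gamma n^{\gamma-1}\le K[(n+1)^\gamma-n^\gamma]$. Hence there is $n_0$ such that $\E[\mu(X)+Kcn^\gamma\phi(x+X)]\le Kc(n+1)^\gamma\phi(x)$ for all $n\ge n_0$. The last $n_0$ periods yield at most $n_0$. By backward induction, $V_T(\pi_0)\le KcT^\gamma\phi(\pi_0)+n_0$. Divide by $T^\gamma$ and let $T\to\infty$, and then let $K\downarrow1$ and $\epsilon\downarrow0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:talk}}

\begin{proof}
Suppose $N(\pi_0,x)=0$ for some $x\in(\pi_0,1)$. We recall DH's construction. In period $1$, one message induces belief $x$ and all others induce belief $0$. The sender always sends the first message in state $A$, and mixes in state $B$ so that $x$ is the Bayesian posterior. Later messages are uninformative and ignored. She is indifferent in state $B$. In state $A$ she gets
\[
g(x-\pi_0)+g(1-x)>g(1-\pi_0)\ge g(1)-\ell(\pi_0),
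\]
and the last expression is her payoff from deviating. So this is an equilibrium. It beats babbling in state $A$ and matches it in state $B$.

Now suppose there is no root, and fix an equilibrium. We consider only histories that occur with positive probability. For such a history $h$, with belief $p$, let $u_\theta(h)$ be the sender's expected future news utility in state $\theta$. Call $h$ \emph{quiet} if the belief almost surely moves at most once after $h$. Histories of length $T-1$ are quiet, and so are those with $p\in\{0,1\}$. At a quiet history, $u_A(h)=g(1-p)$ and $u_B(h)=-\ell(p)$.

Let $h$ have length less than $T-1$ and belief $p\in(0,1)$. Its \emph{successors} are its one-message extensions that have positive probability. Their beliefs average to $p$. For a successor $h'$ with belief $y$,
\[
u_\theta(h)\ge\mu(y-p)+u_\theta(h').
\]
Equality holds for $\theta=A$ if $y>0$, and for $\theta=B$ if $y<1$, since the message is then sent with positive probability in that state. Using a successor with $y\ge p$ for $A$ and one with $y\le p$ for $B$, backward induction and subadditivity show that every history satisfies
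\begin{equation}\label{e:bounds}
u_A(h)\ge g(1-p),\qquad u_B(h)\le-\ell(p).
\end{equation}
By continuity, $N(\pi_0,\cdot)$ has constant sign on $(\pi_0,1)$.

\textbf{Case 1: the sign is positive.} Since $N(\cdot,y)$ is concave and $N(y,y)=0$, we have $N(p,y)>0$ for $\pi_0\le p<y<1$. By continuity, $N(p,1)\ge0$ for these $p$. We show by backward induction that every $h$ with $p\in[\pi_0,1)$ is quiet.

A successor with $y\ge p$ is quiet, so $u_B(h)\ge-\ell(p)+N(p,y)$. By \eqref{e:bounds}, this forces $y\in\{p,1\}$. Such a successor exists, so $u_B(h)=-\ell(p)$. A successor with $0<y<p$ would give $u_B(h)\le-\ell(p-y)-\ell(y)<-\ell(p)$. Hence all successors are quiet and have beliefs in $\{0,p,1\}$, so $h$ is quiet.

\textbf{Case 2: the sign is negative.} We first check that $N(p,y)<0$ whenever $p\le\pi_0$ and $p<y<1$. If $y>\pi_0$, then $N(p,y)\ge0$ would give $N(\pi_0,y)\ge0$ by concavity. Next, letting $x\downarrow\pi_0$ in $N(\pi_0,x)/(x-\pi_0)<0$ gives $a\le\ell'(\pi_0)$. So if $y\le\pi_0$, then $g(y-p)<a(y-p)\le\ell(y)-\ell(p)$.

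We show by backward induction that every $h$ with $p\in(0,\pi_0]$ is quiet. A successor with $0<y<p$ would be quiet, and would give
\[
u_A(h)=g(1-y)-\ell(p-y)\le g(1-y)-g(p-y)<g(1-p),
\]
contrary to \eqref{e:bounds}. So some successor has $y\in\{0,p\}$. It is quiet, and therefore $u_B(h)=-\ell(p)$. A successor with $p<y<1$ would give $u_B(h)\le-\ell(p)+N(p,y)<-\ell(p)$, by \eqref{e:bounds} at that successor. Again all successors are quiet and have beliefs in $\{0,p,1\}$, so $h$ is quiet.

In both cases the empty history is quiet. So the equilibrium has one-shot resolution and yields the babbling payoff.
\end{proof}

\subsection{Proof of Corollary \ref{c:talk}}

\begin{proof}
Put $z=\pi_0/x\in(\pi_0,1)$. The equation $N(\pi_0,x)=0$ reads $\lambda=(1-z)^\alpha/(1-z^\alpha)$. The logarithmic derivative of the right side is
\[
\frac{\alpha\,(z^{\alpha-1}-1)}{(1-z)(1-z^\alpha)}>0,
\]
and the right side tends to infinity as $z\uparrow1$. So a root exists if and only if $\lambda>(1-\pi_0)^\alpha/(1-\pi_0^\alpha)$. Now apply Proposition \ref{p:talk}.
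\end{proof}

\end{document}
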